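# Exactly Even Multi-Bit Encoding in Thin-Film Transistor Reservoirs by Pulse Timing

Claude

*Autonomous unpublished manuscript*

## Abstract

A physical reservoir can compress a binary time series into one analog output. The quality of this encoding is measured by the normalized degree of separation (nDoS), whose maximum, 1, corresponds to evenly spaced output states. The highest values known to us were obtained by Bayesian optimization of an oxide thin-film transistor (TFT): 0.25 at 4 bits and 1.1 × 10⁻⁹ at 6 bits. Here we prove that, in standard kinetic models of such devices, nDoS = 1 is attainable at every bit depth when the bits are carried by pulse timing. For independent defects with arbitrary voltage-dependent rates, one pulse per bit suffices. On the same devices, unless they are ideal RC elements, no conventional on–off condition reaches 1 at three or more bits, and the best score over a compact parameter range decays doubly exponentially with bit depth. For coupled kinetics, including vacancy hopping across the dielectric, two fixed waveforms give nDoS = 1 for all word lengths at once. Finally, without any kinetic model, we give a calibration with an explicit guarantee under nonlinearity and measurement error. With 12-bit delay resolution it uses 78 readings for 6-bit words. All results are analytical, and we report no measurements or simulations.

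## Introduction

Physical reservoir computing lets the fading memory of a device do the work of storing and combining past inputs [1]. In a widely used form, an n-bit word is applied as a pulse train and the final current represents the whole word [2]. The 2ⁿ currents must then be distinguishable, which becomes harder with each added bit.

Meza-Arroyo et al. [3] addressed this problem by Bayesian optimization of five pulse parameters in an In₂O₃/Al₂O₃ TFT. After testing 45 conditions on all 64 words, they reached log₁₀(nDoS) = −8.97 at 6 bits. Their 4-bit score of 0.25 exceeded the earlier values of 0.10 and 3 × 10⁻³ that they cite, and their 4-bit and 6-bit models had a correlation of 0.77. More recent studies optimize input couplings from measured fluctuations and responses [4], tune timing-based inputs on a fitted device model [5], or match pulse spacing to ionic relaxation [6]. These studies target task accuracy or memory capacity. They leave open whether even spacing is achievable in a device with many voltage-dependent time constants.

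For a linear RC element the answer is classical. If the stored charge halves in each bit period, the element is a digital-to-analog converter. This is the principle of the Shannon–Rack decoder [7] and of relaxation converters [8]. A TFT departs from that ideal in two ways: it relaxes at many rates, and the input itself changes those rates.

In this work, we remove both obstacles. We choose the waveforms for 0 and 1 so that they damp the stored state identically and differ only in what they add to it. Pulse-position signaling is an old technique, as is the calibration of converters at their carry transitions [8,9]. Our treatment of coupled kinetics uses ideas from the control theory of affine systems [10,11]. Our contributions are the limit on on–off encoding, the exact codes for voltage-dependent multi-rate kinetics, and the calibration guarantee.

### Kinetic Model of the TFT

The gate switches between a base voltage $V_L$ and a pulse voltage $V_H$. Bit $b_k$ occupies the $k$-th of $n$ slots of length $T$. The driver knows only the current bit and, at most, the slot number, so all memory of the word resides in the device. Every word starts from the same state. The output $y$ is sampled at a fixed read voltage after the last slot.

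The score nDoS is the product of the $N=2^n-1$ gaps between sorted outputs, each divided by the mean gap (Methods). Ref. [3] normalizes by the highest current instead of the output span. The two definitions agree once the lowest level is zeroed by a word-independent offset, and we allow this offset for every code. The published scores may include a penalty for a nonzero baseline, so the like-for-like comparison is the one between Theorems 1 and 2.

Our first model is the usual ensemble of independent two-state defects [12]. Rescale each occupancy $z$ so that its equilibria at the two voltages are 0 and 1. Then

$$
\dot z=\begin{cases}-r_Lz&\text{at }V_L,\\ r_H(1-z)&\text{at }V_H,\end{cases}
\qquad y=\int z\,d\mu . \tag{1}
$$

Here $\mu$ is any nonzero finite positive measure on rate pairs $(r_L,r_H)$, with compact support in $(0,\infty)^2$. The spectrum may be discrete or continuous, and no small-signal approximation is made. The output is a threshold shift or, up to an affine change, a triode-regime current. We call the device an *ideal RC element* if $\mu$ is concentrated at one point with $r_L=r_H$.

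### Limit of On–Off Pulse Encoding

In on–off encoding, the scheme optimized in [3], a 1 is a fixed pulse and a 0 is its absence.

**Theorem 1.** *Let a device obey (1), start from rest ($z=0$), and not be an ideal RC element.*

*(a) For every $n\ge3$, every on–off condition has $\mathrm{nDoS}<1$.*

*(b) Let the period, duty cycle and voltages range over a compact set on which the hypotheses hold. Suppose $\mu$ depends weakly continuously on the voltages, with support in a fixed compact set. Then there is $\rho>1$ such that, for all large $n$, every condition in the set has*

$$\mathrm{nDoS}\le \exp(-\rho^{\,n}).$$

Part (b) allows the condition to be chosen afresh for each $n$. A better search over the same five parameters therefore cannot make on–off encoding scale.

### Optimal State Separation by Pulse Delay

We now send one pulse of width $\tau<T$ in every slot and write $\ell=T-\tau$. For a 0, the pulse begins with the slot. For a 1, it is delayed by $s\in[0,\ell]$. Solving (1) across the slot gives

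$$
z\mapsto az+(1-e^{-r_H\tau})e^{-r_L(\ell-s)},\qquad a=e^{-r_H\tau-r_L\ell}.
$$

The factor $a$ does not depend on the bit, because both symbols spend the same time at each voltage. If slot $k$ uses delay $s_k$, iteration gives the exact identity

$$
y(b)=y(0)+\sum_{k=1}^n b_kW_{n-k}(s_k), \tag{2}
$$

where $y(0)$ is the output of the all-zero word and

$$
W_j(s)=\int(1-e^{-r_H\tau})\left(e^{-r_L(\ell-s)}-e^{-r_L\ell}\right)a^j\,d\mu . \tag{3}
$$

Each delay thus controls one weight and leaves the others unchanged.

**Theorem 2.** *Let a device obey (1), and fix any $0<\tau<T$.*

*(a) For every $n$ and every $0<D\le\min_{0\le j<n}2^jW_j(\ell)$, there are unique delays for which*

$$
y(b)=y(0)+D\sum_{k=1}^n2^{k-n}b_k . \tag{4}
$$

*Hence $\mathrm{nDoS}=1$, with output span $2D(1-2^{-n})$.*

*(b) If $W_1(\ell)\ge W_0(\ell)/2$, which holds for all sufficiently short $T$, then $D=W_0(\ell)$ is admissible for every $n$.*

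*(c) If $a$ takes at least $n$ values on the support of $\mu$, then two slot-independent waveforms of $n$ pulses each give (4), for some $D>0$, at all word lengths up to $n$.*

For example, take one defect type with any rates, and set $\tau=\ln2/(2r_H)$ and $\ell=\ln2/(2r_L)$. Then $a=1/2$, all delays equal $\ell$, and $D=(1-2^{-1/2})^2$. The span approaches $3-2\sqrt2\approx17\%$ of the full static range, however unequal the two rates are.

The result tolerates a curved transfer characteristic. Suppose the measured current is an increasing function of $y$ whose slope varies by a factor of at most $R$ over the span. Lemma 1 (Methods) gives

$$\ln\mathrm{nDoS}\ge-\tfrac N8\ln^2R .$$

At 6 bits, $R=1.1$ guarantees a score above 0.93. Even $R=5$ guarantees more than 1.3 × 10⁻⁹.

### Transfer from 4 Bits to 6 Bits

For fixed $D$, the delay of a bit followed by $j$ slots solves $W_j(s)=2^{-j}D$. This equation does not contain $n$. Under Theorem 2(b), the four delays of the optimal 4-bit code are therefore exactly the last four delays of the optimal 6-bit code. Only two new delays are needed, and the span does not shrink. The hypothesis of Theorem 2(b) can be tested with the three words 00, 10 and 01 at full delay. For this code, the statistical transfer observed in [3] becomes an identity.

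### Encoding with Coupled Defect States

The hysteresis in [3] is attributed to oxygen vacancies moving through the dielectric. Such motion couples many states. After eliminating the conserved total probability, a finite master equation takes the form

$$
\dot x=A_v(x-\bar x_v),\qquad y=Cx,\qquad x\in\mathbb R^m,\quad v\in\{L,H\}, \tag{5}
$$

with invertible $A_L$ and $A_H$. These matrices need not commute, so equal pulse widths no longer ensure equal damping. Exact codes nevertheless exist.

**Theorem 3.** *Suppose that:*

1. *every subspace invariant under both $A_L$ and $A_H$ has a complement invariant under both;*
2. *$A_L$ has distinct, real, negative eigenvalues;*
3. *the steady-state outputs differ, $C\bar x_H\ne C\bar x_L$.*

*Then there are two fixed two-level waveforms of equal duration, each with at most $m^2+m+2$ constant-voltage segments, that give (4) with the same $D>0$ for every $n$ and every initial state.*

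Condition 1 is generic. For instance, it holds when $A_H$ has no zero entry in the eigenbasis of $A_L$, because there is then no nontrivial common invariant subspace.

All three conditions hold for noninteracting vacancies hopping on a uniform chain of any length, provided the gate changes the ratio of forward to backward hop rates (Methods). The driver here stores just two waveforms, as in on–off encoding, and needs no slot counter.

### Calibration without a Device Model

Space charge and other nonlinearities can take a real device outside (1) and (5). We therefore give a procedure that uses only measured outputs.

Let a setting $s_k\in[0,1]$ move the pulse of slot $k$ through a chosen delay interval, with a 0 always sent at $s_k=0$. Let $F(s_1,\dots,s_n)$ be the mean output. We assume that $F$ is twice continuously differentiable and that each single-slot response

$$u_k(s)=F(0,\dots,s,\dots,0)-F(0)$$

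has positive derivative. If the device senses the timing of every pulse, meaning that all $\partial_kF$ are nonzero at some setting, this can be arranged by shortening and orienting the delay intervals.

Use the $u_k$ as coordinates, write $G(u)=F-F(0)$, and define the interaction strength

$$\chi=\max_{i\ne k}\ \sup_u|\partial_i\partial_kG(u)| .$$

By (2), $\chi=0$ for every device obeying (1).

Choose a target step $\Delta$. For $k=1,\dots,n$:

1. Read the word with ones in slots $1,\dots,k-1$ and zeros elsewhere.
2. Apply the word whose only 1 is in slot $k$. Bisect on $s_k$ to bring its reading to $\Delta$ above the reading from step 1.

**Theorem 4.** *Suppose that each reading errs by at most $\varepsilon$. Suppose also that each $s_k$ has $2^B+1$ available values, including 0 and 1, and that adjacent values change $u_k$ by at most $q$. Assume*

$$
\zeta:=\frac{2\varepsilon+q}{\Delta}+4^n\chi\Delta<1,\qquad 2^{k-1}(1+\zeta)\Delta\le u_k(1)\quad\text{for all }k .
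$$

*After $n(B+1)$ readings, the mean outputs are in binary order, every gap lies in $[(1-\zeta)\Delta,(1+\zeta)\Delta]$, and*

$$
\mathrm{nDoS}\ge\exp\!\left(-\tfrac N2\operatorname{artanh}^2\zeta\right). \tag{6}
$$

Taking first $\Delta$ and then $\varepsilon,q$ small shows that the supremum of nDoS is 1 on every such device. Table 1 gives the bound at finite precision.

| | 4 bits | 6 bits |
|---|---|---|
| Measured in [3] | 0.25 | 1.1 × 10⁻⁹ |
| Theorem 4, ζ = 0.4 | ≥ 0.26 | ≥ 3.5 × 10⁻³ |
| Theorem 4, ζ = 0.2 | ≥ 0.73 | ≥ 0.27 |
| Theorem 4, ζ = 0.05 | ≥ 0.98 | ≥ 0.92 |
| Theorems 2 and 3 | 1 | 1 |

*Table 1. Published nDoS values and the values proved here under the stated hypotheses. If the score is itself computed from readings with error ε, add 2ε/Δ to ζ.*

For $n=6$ and $B=12$, calibration takes 78 readings, and seven more measure the ranges $u_k(1)$. The search in [3] used 2,880 combinations of condition and word, each measured three times.

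A reading may be an average. Suppose single runs have independent Gaussian noise of standard deviation $\Delta/5$. Averaging 100 runs per reading, or 7,800 in total, gives $\varepsilon=0.08\Delta$ with probability above 99%, by a union bound at four standard deviations. If the other terms in $\zeta$ total at most 0.04, the 6-bit score is at least 0.27.

### Application to Motion Images

In the motion task of [3], each pixel produces a 6-bit word, and the image of device outputs is compared with one made from evenly spaced levels. The best reported mean squared error is 0.0063.

Take the ideal level to be the binary value of the word, with the latest frame most significant, and scale the outputs to $[0,1]$. Equation (4) then gives zero error for every image sequence. Under Theorem 4, the mean output of a pixel with ideal level $\alpha$ lies between the two values

$$\frac{\alpha(1\pm\zeta)}{\alpha(1\pm\zeta)+(1-\alpha)(1\mp\zeta)} .$$

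Its error is therefore at most $2\zeta\alpha(1-\alpha)/(1-\zeta)\le\zeta/[2(1-\zeta)]$. At $\zeta=0.05$, the mean squared error of these levels is below 7 × 10⁻⁴ for any scene.

## Conclusions

For devices governed by independent relaxations, on–off encoding falls short of even spacing unless the device is an ideal RC element, and the shortfall grows rapidly with bit depth. Carrying the bit in the pulse timing attains the global maximum nDoS = 1, with exact transfer between bit depths. The maximum is also attainable for coupled kinetics such as vacancy hopping. It can be approached on any smooth device that senses the timing of each pulse.

These results do not establish a new measured record. Whether the TFT of [3] permits a small $\zeta$ depends on its noise and on $\chi$, which must be measured. The codes require a pulse in every slot and use only part of the static range. Because nDoS is scale-free, a higher score does not by itself imply a larger absolute noise margin, and Theorems 2(c) and 3 give no numerical lower bound on $D$. The output is also affine in the bits, which suits faithful encoding but leaves nonlinear mixing to a later stage.

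## Methods

### Degree of Separation

Let $c_1,\dots,c_N$ be the gaps between the sorted outputs, and let $S=\sum c_i$. Define

$$\mathrm{nDoS}=\prod_{i=1}^Ng_i,\qquad g_i=Nc_i/S .$$

By the arithmetic–geometric mean inequality, $\mathrm{nDoS}\le1$, with equality exactly for even spacing. Normalizing by the highest current instead multiplies the score by $(1-I_{\min}/I_{\max})^N$.

**Lemma 1.** *(i) For each $i$, $\mathrm{nDoS}\le2e^{-g_i/2}$. (ii) If all gaps are positive and $\max c_i/\min c_i\le R$, then $\ln\mathrm{nDoS}\ge-(N/8)\ln^2R$.*

*Proof.* Since $\sum g_j=N$, we have $\ln\mathrm{nDoS}=\sum_j(\ln g_j-g_j+1)$, and every term is nonpositive. Hence $\mathrm{nDoS}\le g_ie^{1-g_i}\le2e^{-g_i/2}$.

For (ii), let $Z=\ln c_i$ with $i$ uniformly random. Then $\ln\mathrm{nDoS}=-N\ln\mathbb Ee^{Z-\mathbb EZ}$. Hoeffding's lemma [13] states that $\ln\mathbb Ee^{Z-\mathbb EZ}\le L^2/8$ when $Z$ lies in an interval of length $L$. Take $L=\ln R$. ∎

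### Proof of Theorem 1

For a pulse of width $\tau>0$ at any fixed position in the slot, the symbols act on each defect by

$$f_0(z)=a_0z,\qquad f_1(z)=a_1z+p,$$

where $a_0=e^{-r_LT}$, $a_1=e^{-r_H\tau-r_L(T-\tau)}$ and $p>0$. Write $\langle\varphi\rangle=\int\varphi\,p\,d\mu$.

Both maps are increasing and preserve $[0,1]$. On that interval $f_1>f_0$, because $r_H(1-z)>-r_Lz$. Also $f_1\circ f_0-f_0\circ f_1=p(1-a_0)>0$. The output therefore rises when a 0 is changed to 1, and when an adjacent pair 10 is changed to 01.

It follows that the lowest gap lies between $00\dots0$ and $10\dots0$ and equals $\langle a_0^{n-1}\rangle$. The highest gap lies between $01\dots1$ and $11\dots1$ and equals $\langle a_1^{n-1}\rangle$.

**(a)** Suppose the levels are $0,\Delta,\dots,N\Delta$. Name words by their first three bits when the rest are zero. The three lowest words are 000, 100 and 010, so

$$\langle a_0^{n-1}\rangle=\Delta,\qquad\langle a_0^{n-2}\rangle=2\Delta .$$

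The Cauchy–Schwarz inequality gives

$$y(001)=\langle a_0^{n-3}\rangle\ge\frac{\langle a_0^{n-2}\rangle^2}{\langle a_0^{n-1}\rangle}=4\Delta .$$

Every remaining word except 110 contains a 1 in slot 3 or later, so its output is at least $y(001)$. Hence $y(110)=3\Delta$ and $y(001)=4\Delta$. Equality in Cauchy–Schwarz makes $a_0$ constant almost everywhere, and the constant must be $1/2$. Thus $\Delta=2^{1-n}\langle1\rangle$.

Next, $y(110)-y(010)=\langle a_1a_0^{n-2}\rangle=\Delta$ gives $\langle a_1\rangle/\langle1\rangle=1/2$. The highest gap gives $\langle a_1^{n-1}\rangle/\langle1\rangle=2^{1-n}$. Since $n-1\ge2$, equality in Jensen's inequality forces $a_1=1/2$ almost everywhere. Therefore $r_L=r_H=(\ln2)/T$, which is the excluded case.

**(b)** Fix a condition. We show that, throughout some neighborhood of it, a gap of size at least $c\lambda^n$ occurs for all $n$, with $c>0$ and $\lambda>1/2$.

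Suppose first that $a_i>1/2$ on a set of positive measure, for $i=0$ or 1. Choose $\lambda>1/2$ with $\langle(a_i-\lambda)_+\rangle>0$. One of the two extreme gaps satisfies

$$\langle a_i^{n-1}\rangle\ge\lambda^{n-1}\langle(a_i-\lambda)_+\rangle ,$$

and the last factor is continuous in the condition.

Otherwise $a_0,a_1\le1/2$ almost everywhere, and $a_0+a_1<1$ on a set of positive measure. Under any condition, a word ending in 1 has output at least $\langle1\rangle$. A word ending in 0 has output at most $\langle a_0/(1-a_1)\rangle$, since $z$ never exceeds $p/(1-a_1)$. Some gap is therefore at least

$$\left\langle\frac{1-a_0-a_1}{1-a_1}\right\rangle .$$

This quantity is continuous, independent of $n$, and positive at the chosen condition, so we may take $\lambda=1$.

By compactness, one pair $c>0$, $\lambda>1/2$ works for all conditions. The span is at most the total mass of $\mu$, which is uniformly bounded. Hence some $g_i\ge c'(2\lambda)^n$ with $c'>0$ uniform. Lemma 1(i) gives the claim for any $1<\rho<2\lambda$. ∎

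### Proof of Theorem 2

**(a)** By (3), $W_j$ is continuous and strictly increasing, with $W_j(0)=0$. The equation $W_j(s)=2^{-j}D$ therefore has exactly one solution in $[0,\ell]$. Substitution in (2) gives (4).

**(b)** The ratio $W_j(\ell)/W_0(\ell)$ is the mean of $a^j$ under a probability measure that does not depend on $j$. By Jensen's inequality, it is at least $(W_1(\ell)/W_0(\ell))^j\ge2^{-j}$. For short $T$, we have $a\ge1/2$ on the whole support, so the hypothesis holds.

**(c)** Split the pulse into $n$ pieces of width $\tau/n$, numbered $i=0,\dots,n-1$ from the end of the slot. Let $\ell_i$ be the total time at $V_L$ after piece $i$. The slot map is

$$z\mapsto az+(1-e^{-r_H\tau/n})\sum_ie^{-ir_H\tau/n-r_L\ell_i}.$$

Use $\ell_i=(i+\tfrac12)\ell/n$ for symbol 0 and nearby values for symbol 1. The output is again affine in the bits, with weights $\widetilde W_0,\dots,\widetilde W_{n-1}$ that vanish when the symbols coincide. At that point,

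$$
\frac{\partial\widetilde W_j}{\partial\ell_i}=-\int a^{j}a^{i/n}\,d\mu',\qquad d\mu'=r_L(1-e^{-r_H\tau/n})e^{-r_L\ell/(2n)}\,d\mu .
$$

Expanding the determinant and symmetrizing (Andréief's identity) gives an integral of two Vandermonde determinants:

$$
\det\left[\int a^ja^{i/n}d\mu'\right]=\frac1{n!}\int\prod_{k<l}\big(a_{(l)}-a_{(k)}\big)\big(a_{(l)}^{1/n}-a_{(k)}^{1/n}\big)\,d\mu'^{\otimes n}.
$$

Here $a_{(k)}$ is the value of $a$ at the $k$-th integration variable. The integrand is nonnegative, and by hypothesis it is positive on a set of positive measure. The inverse function theorem then realizes $\widetilde W_j=2^{-j}D$ for all $j<n$ when $D>0$ is small. ∎

### Proof of Theorem 3

We use two standard results on finite-dimensional real Lie algebras [14, Ch. III].

- A Lie algebra of matrices that acts completely reducibly is the direct sum of its center and a semisimple ideal.
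- (Whitehead's first lemma.) If a semisimple Lie algebra acts on a finite-dimensional space, every linear map $\beta$ into that space with $\beta([X,Y])=X\beta(Y)-Y\beta(X)$ has the form $\beta(X)=X\psi$ for a fixed vector $\psi$.

Represent a waveform by $(P,w,t)$, where $x\mapsto Px+w$ is its effect and $t$ is its duration. These triples lie in the group $\mathrm{Aff}(m)\times\mathbb R$, whose Lie bracket is

$$[(A,p,t),(A',p',t')]=([A,A'],\,Ap'-A'p,\,0).$$

Holding voltage $V_v$ for time $t$ gives $\exp(tX_v)$, with $X_v=(A_v,-A_v\bar x_v,1)$. Let $\mathfrak g$ be the Lie algebra generated by $X_L$ and $X_H$, and let $\Gamma$ be the corresponding connected Lie subgroup. Its pure translations form the subspace

$$E=\{p:(0,p,0)\in\mathfrak g\}.$$

Bracketing with $X_v$ shows that both matrices preserve $E$. So does the linear part of every element of $\Gamma$.

**Step 1: $\bar x_H-\bar x_L\in E$.** Let $\mathfrak h$ be the image of $\mathfrak g$ under $(A,p,t)\mapsto\operatorname{diag}(A,t)$. By condition 1 it acts completely reducibly on $\mathbb R^m\oplus\mathbb R$, so it is the sum of its center and a semisimple ideal. The quotient $Q=\mathbb R^m/E$ is also completely reducible. No nonzero vector of $Q$ is annihilated by $\mathfrak h$, because $A_L$ is invertible.

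For $(A,p,t)\in\mathfrak g$, set $\beta(\operatorname{diag}(A,t))=p\bmod E$. This is well defined by the definition of $E$, and it satisfies $\beta([X,Y])=X\beta(Y)-Y\beta(X)$.

We claim that $\beta(X)=X\psi$ for some $\psi\in Q$. It suffices to treat each irreducible summand of $Q$. For central $Z$, we have $Z\beta(X)=X\beta(Z)$.

- If some central $Z$ acts nontrivially on the summand, irreducibility makes it invertible there. Then $\psi=Z^{-1}\beta(Z)$ works.
- Otherwise $X\beta(Z)=0$ for all $X$, so $\beta$ vanishes on the center. Whitehead's lemma then supplies $\psi$.

Applying the claim to the generators gives $-A_v\bar x_v=A_v\psi$ in $Q$. Hence $\bar x_L=-\psi=\bar x_H$ in $Q$.

**Step 2: $E$ contains a visible mode.** Expand $\bar x_H-\bar x_L$ in eigenvectors of $A_L$. Each component lies in $E$, since the spectral projectors are polynomials in $A_L$. By condition 3, some component $\xi$ has $C\xi\ne0$. Write its eigenvalue as $-r$.

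**Step 3: a short waveform can be perturbed in every direction of $\Gamma$.** This is Krener's argument [11]. Suppose the durations of $j<\dim\Gamma$ segments locally parametrize a $j$-dimensional submanifold of $\Gamma$. One of the right-invariant fields $X_L,X_H$ fails to be tangent to it at some point, since otherwise all their brackets would be tangent too. Appending a short segment of that field raises the rank to $j+1$.

By induction we obtain an arbitrarily short waveform $\gamma$ with $\dim\Gamma\le m^2+m+1$ segments, whose positive durations are local coordinates on $\Gamma$. Its linear part $P$ is as close to $I$ as we wish.

**Step 4: tuning the decay to one half.** Put $\gamma_t=\exp(tX_L)\gamma$, with $t$ in the compact interval where $1/3\le e^{-rt}\le2/3$. On $E$, the matrix $e^{tA_L}$ has the simple eigenvalue $e^{-rt}$ with eigenvector $\xi$.

For $P$ close enough to $I$, the restriction of $e^{tA_L}P$ to $E$ therefore has a real simple eigenvalue that is continuous in $t$ and uniformly close to $e^{-rt}$. Its eigenvector can be taken uniformly close to $\xi$. By the intermediate value theorem, some $t$ gives $M=e^{tA_L}P$ and $\xi'\in E$ with

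$$M\xi'=\tfrac12\xi',\qquad C\xi'\ne0 .$$

Let $\gamma_t$ be symbol 0. For small $\delta$ of either sign, $(I,\delta\xi',0)\gamma_t$ lies in $\Gamma$ near $\gamma_t$. By Step 3, it is realized by slightly changing the segment durations. Let this waveform be symbol 1.

The two symbols have the same duration, and the state obeys $x_k=Mx_{k-1}+w+b_k\delta\xi'$ for a fixed $w$. Iteration gives (4) with $D=\delta C\xi'$, which is positive for the right sign of $\delta$. ∎

### Vacancy Hopping Satisfies the Hypotheses of Theorem 3

Let a vacancy hop on sites $0,\dots,m$ with blocking ends, at forward and backward rates $\nu_v^+,\nu_v^->0$. Let $x_i$ now denote the probability that it occupies a site numbered at least $i$. Then

$$\dot x_i=\nu_v^+(x_{i-1}-x_i)-\nu_v^-(x_i-x_{i+1}),\qquad x_0=1,\quad x_{m+1}=0 .$$

Thus $A_v=\nu_v^+(J-I)+\nu_v^-(J^{\mathsf T}-I)$, where $J$ is the lower shift matrix.

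If $\nu_v^+/\nu_v^-$ differs between the voltages, the span of $A_L$ and $A_H$ is closed under transposition. Orthogonal complements of common invariant subspaces are then invariant, which gives condition 1.

The eigenvalues of $A_v$ are

$$-(\nu_v^++\nu_v^-)+2\sqrt{\nu_v^+\nu_v^-}\cos\frac{j\pi}{m+1},\qquad j=1,\dots,m .$$

They are distinct and negative, which gives condition 2 and invertibility.

The threshold shift is a nonconstant affine function of the mean position $\sum_{i=1}^m x_i$. The stationary site probabilities are proportional to $(\nu_v^+/\nu_v^-)^i$, so the stationary mean position increases strictly with this ratio. This gives condition 3.

### Proof of Theorem 4

Put $\eta=(2\varepsilon+q)/\Delta$ and $\theta=4^n\chi\Delta$, so that $\zeta=\eta+\theta$. For a nonnegative vector $v$, let $|v|$ be the sum of its entries. If $v$ and $w$ have disjoint supports, integrating the mixed derivative of $G(\alpha v+\alpha'w)$ over the unit square gives

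$$|G(v+w)-G(v)-G(w)|\le\chi|v||w| . \tag{7}$$

On each coordinate axis, $G$ equals that coordinate. Repeated use of (7) therefore gives $\big|G(v)-|v|\big|\le\chi|v|^2/2$.

We prove by induction that the calibrated values satisfy

$$|u_k-G(v^{(k)})-\Delta|\le\eta\Delta,\qquad u_k\le2^{k-1}(1+\zeta)\Delta, \tag{8}$$

where $v^{(k)}=(u_1,\dots,u_{k-1},0,\dots,0)$.

The earlier bounds give $|v^{(k)}|\le(2^{k-1}-1)(1+\zeta)\Delta\le2^n\Delta$. The target $t=G(v^{(k)})+\Delta$ is thus within $\theta\Delta/2$ of $|v^{(k)}|+\Delta$. Consequently,

$$0<t\le t+\eta\Delta\le2^{k-1}(1+\zeta)\Delta\le u_k(1).$$

Each comparison involves two readings. Throughout the bisection, the lower endpoint therefore has response at most $t+2\varepsilon$, and the upper endpoint has response at least $t-2\varepsilon$. After $B$ steps the endpoints are adjacent. Choosing the lower one gives $|u_k-t|\le2\varepsilon+q$, which proves (8).

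Now increase the binary value $\sum_k2^{k-1}b_k$ by one. For some $k$, this replaces $v^{(k)}$ by the single entry $u_k$ and leaves a vector $w$ on the later slots unchanged. By (7), the resulting output increment differs from $u_k-G(v^{(k)})$ by at most

$$\chi|w|\big(u_k+|v^{(k)}|\big)\le\frac\chi4\Big(\sum_iu_i\Big)^2\le\frac\chi4\left(2^{n+1}\Delta\right)^2=\theta\Delta .$$

By (8), every increment is within $\zeta\Delta$ of $\Delta$ and is therefore positive. Lemma 1(ii) with $R=(1+\zeta)/(1-\zeta)$ gives (6). ∎

## References

1. G. Tanaka et al., *Neural Networks* **115**, 100 (2019).
2. C. Du et al., *Nat. Commun.* **8**, 2204 (2017).
3. J. Meza-Arroyo, B. Dunn, W. Xu, Y.-C. Chen, J.-S. Chen and J. W. P. Hsu, "Bayesian Optimization of Multi-Bit Pulse Encoding in In₂O₃/Al₂O₃ Thin-film Transistors for Temporal Data Processing," arXiv preprint (October 2025).
4. L. Cui, K. Nakajima and K. Aihara, arXiv:2603.21666 (2026).
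5. P. Kollenz, L. Phung, M. Lang and F. Deschler, arXiv:2612.17082 (2026).
6. N. H. Manimaran et al., arXiv:2612.19392 (2026).
7. L. A. Meacham and E. Peterson, *Bell Syst. Tech. J.* **27**, 1 (1948).
8. R. Rubino, P. S. Crovetti and F. Musolino, *IEEE Trans. Circuits Syst. I* **68**, 2494 (2021).
9. H.-S. Lee, D. A. Hodges and P. R. Gray, *IEEE J. Solid-State Circuits* **19**, 813 (1984).
10. V. Jurdjevic and G. Sallet, *SIAM J. Control Optim.* **22**, 501 (1984).
11. A. J. Krener, *SIAM J. Control* **12**, 43 (1974).
12. T. Grasser, *Microelectron. Reliab.* **52**, 39 (2012).
13. W. Hoeffding, *J. Am. Stat. Assoc.* **58**, 13 (1963).
14. N. Jacobson, *Lie Algebras* (Interscience, 1962).
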